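\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Rigidity of Radially Flat Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wylie showed that a shrinking or expanding gradient Ricci soliton is rigid exactly when it is radially flat and has constant scalar curvature. We give a short proof. The map $p\mapsto \exp_p(-\nabla f/\lambda)$ is harmonic and pulls the metric back to $\Ric/\lambda$. The two curvature terms in its Bochner formula cancel, so the Ricci tensor is parallel.
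\end{abstract}

\maketitle

\section{Introduction}

A gradient Ricci soliton consists of a Riemannian manifold $(M^n,g)$, a smooth function $f$, and a constant $\lambda$ related by
\begin{equation*}
\Ric+\Hess f=\lambda g.
\end{equation*}
The cases $\lambda>0$, $\lambda=0$, and $\lambda<0$ are known as shrinking, steady, and expanding. Throughout, $M$ is connected and complete.

The model examples are the products $N\times\mathbb{R}^k$ with $\Ric_N=\lambda g_N$ and $f=\frac{\lambda}{2}|x|^2$, where $x\in\mathbb{R}^k$. This structure descends to the quotient $N\times_\Gamma\mathbb{R}^k$ by a group of isometries whose action is free on $N$ and orthogonal on $\mathbb{R}^k$. Following Petersen and Wylie \cite{PW}, a soliton is called \emph{rigid} if it is such a quotient, up to adding a constant to $f$. It is called \emph{radially flat} if $\sec(E,\nabla f)=0$ for all $E$. Since $R(\cdot,\nabla f)\nabla f$ is self-adjoint, this is the same as
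\begin{equation*}
R(\cdot,\nabla f)\nabla f=0.
\end{equation*}
Our purpose is to give a simpler proof of the main theorem of \cite{PW}.

\begin{theorem}[Petersen--Wylie]\label{main}
For a gradient soliton with $\lambda\neq0$, rigidity is equivalent to radial flatness together with constant scalar curvature.
\end{theorem}

Much of the later work on rigidity depends on this result. The constant rank criterion of Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} is proved by reduction to \cite{PW}. So are, directly or through \cite{FG}, the recent cases of Cao's conjecture that shrinking solitons of constant scalar curvature are rigid: the K\"ahler case \cite{HLOWZ}, the case of a totally geodesic focal set \cite{LLOQWZ}, and dimension five \cite{Hor}. We know of no earlier proof of Theorem \ref{main} other than the original one.

That proof is a study of the critical set of $f$. A Riccati equation for the least eigenvalue of the Hessian and a blow-up argument show that $f/\lambda$ is convex. The critical set is then shown to be a totally geodesic submanifold, its normal exponential map is shown to be a diffeomorphism, and the metric is reconstructed on the normal bundle. Finally the normal connection must be flat. This last point is only sketched in \cite{PW}, and it requires the soliton equation once more (see Section \ref{other}).

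The proof given here needs none of these steps and treats both signs of $\lambda$ at once. It rests on the map
\begin{equation*}
\pi:M\to M,\qquad \pi(p)=\exp_p\left(-\nabla f/\lambda\right).
\end{equation*}
We show that $\pi$ is harmonic, that $\pi^*g=\Ric/\lambda$, and that the Bochner formula for $\pi$ reads
\begin{equation*}
0=|\nabla d\pi|^2+\scal-\scal.
\end{equation*}
Hence the Ricci tensor is parallel, and de Rham's theorem splits the universal cover.

The ingredients have a history. That the radial Jacobi fields are affine is already observed in \cite{PW}, and reading eigenvalues off the volume distortion of a normal flow is a familiar device for isoparametric hypersurfaces \cite{Mun}. The projection onto the critical set is used in \cite{LLOQWZ}. The relation $\Ric^2=\lambda\Ric$, which we meet along the way, is derived from $L_{\nabla f}\Ric=0$ in \cite{HLOWZ}. The Bochner formula is due to Eells and Sampson \cite{ES}. The idea of regarding the contracted Bianchi identity as a harmonic map equation, and then applying that formula, comes from work on prescribed Ricci curvature by DeTurck and Koiso \cite{DK} and Hamilton \cite{Ham}; for connections between harmonic maps and solitons see \cite{ST}. What appears to be new is the application of this idea to the degenerate map $\pi$.

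\section{Formulas}

We record two standard lemmas, one about maps and one about solitons, with their proofs. Symmetric $2$-tensors are identified with self-adjoint operators, $E_i$ denotes an orthonormal basis, and
\begin{equation*}
R(Y,Z)=\nabla^2_{Y,Z}-\nabla^2_{Z,Y},\qquad K(Y,Z)=g(R(Y,Z)Z,Y).
\end{equation*}
For a smooth map $\phi:M\to M$ the Hessian $\nabla d\phi$ is symmetric. Its trace is denoted $\tau(\phi)$, and $\phi$ is \emph{harmonic} if $\tau(\phi)=0$. The identities below are from \cite{BE} and \cite{ES} respectively.

\begin{lemma}\label{maps}
Let $\phi:M\to M$ be smooth and $h=\phi^*g$. Then
\begin{equation}\label{stress}
g(\tau(\phi),d\phi(W))=(\dv h)(W)-\tfrac12D_W\tr h.
\end{equation}
If $\phi$ is harmonic, then
\begin{equation}\label{bochner}
\tfrac12\Delta\tr h=|\nabla d\phi|^2+g(\Ric,h)-\sum_{i,j}K(d\phi(E_i),d\phi(E_j)).
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives
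\begin{equation}\label{product}
(\nabla_Yh)(Z,W)=g(\nabla d\phi(Y,Z),d\phi(W))+g(d\phi(Z),\nabla d\phi(Y,W)).
\end{equation}
Tracing over $Y,Z$ computes $\dv h$, and tracing over $Z,W$ computes $d\tr h$. Comparing the two gives (\ref{stress}). Next, the symmetry of $\nabla d\phi$ and the Ricci identity give
\begin{align*}
\sum_j(\nabla^2_{E_j,E_j}d\phi)(Y)&=\sum_j(\nabla^2_{E_j,Y}d\phi)(E_j)\\
&=\nabla_Y\tau(\phi)+d\phi(\Ric(Y))-\sum_jR(d\phi(Y),d\phi(E_j))d\phi(E_j).
\end{align*}
Pair this with $d\phi(Y)$ and sum over $Y=E_i$. As $\tr h=|d\phi|^2$, we get (\ref{bochner}).
\end{proof}

On a gradient soliton with $\lambda\ne0$ we set
\begin{equation*}
X=\nabla f/\lambda,\qquad P=\nabla X,\qquad Q=\Ric/\lambda,
\end{equation*}
so that the soliton equation becomes $P+Q=I$.

\begin{lemma}\label{soliton}
We have $\nabla\scal=2\Ric(\nabla f)$. If the scalar curvature is constant, then $P$ and $Q$ are divergence free, their traces are constant, and
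\begin{equation*}
\nabla_XX=PX=X.
\end{equation*}
\end{lemma}

\begin{proof}
The contracted Bianchi identity says that $\dv P=-\dv Q=-\frac{1}{2\lambda}\nabla\scal$, while $\tr P=n-\scal/\lambda$. Tracing $R(Y,Z)X=(\nabla_YP)Z-(\nabla_ZP)Y$ over $Y$ gives
\begin{equation*}
\Ric(X)=\dv P-\nabla\tr P=\tfrac{1}{2\lambda}\nabla\scal.
\end{equation*}
When $\scal$ is constant this says that $QX=0$, that is, $PX=X$.
\end{proof}

\section{Characterization of Rigidity}

In the next two propositions $M$ is a radially flat gradient soliton with $\lambda\neq0$ and constant scalar curvature. Write $k=\tr P=\dv X$ and $m=\tr Q=n-k$, and define
\begin{equation*}
\phi_s(p)=\exp_p\left((s-1)X\right),\qquad s\geq0.
\end{equation*}
By completeness $\phi_s(p)$ is defined and smooth in $(s,p)$, including at $s=0$, where $\phi_0=\pi$. On $N\times\mathbb{R}^k$ these maps are the dilations $(y,x)\mapsto(y,sx)$. We first check that they act on the metric in the same way in general.

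\begin{proposition}\label{dilation}
For $s>0$ the map $\phi_s$ is the flow of $X$ at time $\log s$, and $X\circ\pi=0$. Moreover $P$ and $Q$ are complementary orthogonal projections, and
\begin{equation}\label{pullback}
\phi_s^*g=Q+s^2P,\qquad s\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $c$ be the integral curve of $X$ with $c(0)=p$. Since $\nabla_XX=X$, the curve $s\mapsto c(\log s)$ is a geodesic, with velocity $X_p$ at $s=1$. It therefore agrees with $\gamma(s)=\phi_s(p)$, and in particular $c$ is defined for all time. Thus
\begin{equation*}
X_{\gamma(s)}=s\gamma'(s)
\end{equation*}
for $s>0$, and letting $s\to0$ gives $X_{\pi(p)}=0$.

For $Y\in T_pM$ the field $J(s)=d\phi_s(Y)$ is a Jacobi field along $\gamma$ with $J(1)=Y$ and $J'(1)=\nabla_YX=PY$. Radial flatness gives $J''=-s^{-2}R(J,X)X=0$. Hence, after parallel translation along $\gamma$,
\begin{equation}\label{differential}
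d\phi_s=I+(s-1)P=Q+sP,\qquad s\geq0.
\end{equation}

Since $\dv X=k$ is constant, the flow of $X$ at time $t$ multiplies volume by $e^{kt}$. So if $\mu_i$ are the eigenvalues of $P$ at $p$, then
\begin{equation*}
\prod_i\left(1+(s-1)\mu_i\right)=s^k,\qquad s>0.
\end{equation*}
The polynomial on the left is therefore a monomial and has no root other than $0$. A nonzero $\mu_i$ contributes the root $1-1/\mu_i$, so it equals $1$. Thus $P$ and $Q=I-P$ are orthogonal projections, and (\ref{pullback}) follows from (\ref{differential}).
\end{proof}

The main step is now one application of the Bochner formula.

\begin{proposition}\label{parallel}
The Ricci tensor is parallel.
\end{proposition}

\begin{proof}
By Lemma \ref{soliton} the tensor (\ref{pullback}) is divergence free and has constant trace. So (\ref{stress}) shows that $\tau(\phi_s)$ is perpendicular to the image of $d\phi_s$. For $s>0$ this image is the whole tangent space, hence $\tau(\phi_s)=0$. Letting $s\to0$ shows that $\pi$ is harmonic.

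We apply (\ref{bochner}) to $\pi$ at a point $p$. Here $h=Q$, so $\tr h=m$ is constant and $g(\Ric,h)=\lambda m$. Choose the basis so that $E_1,\dots,E_m$ span $\ker P$. By (\ref{pullback}) the vectors $U_i=d\pi(E_i)$, $i\le m$, are orthonormal, and $d\pi(E_i)=0$ for $i>m$. Thus
\begin{equation}\label{key}
0=|\nabla d\pi|^2+\lambda m-\sum_{i,j\leq m}K(U_i,U_j).
\end{equation}

Differentiating $X\circ\pi=0$ gives $PU_i=0$. So $U_1,\dots,U_m$ is a basis of $\ker P$ at $q=\pi(p)$, and we extend it to an orthonormal basis of $T_qM$ by vectors $U_{m+1},\dots,U_n\in\im P$. Fix $j>m$. Since $X_q=0$, along the curve $t\mapsto\exp_q(tU_j)$ we have $X/t\to PU_j=U_j$ as $t\to0$. Dividing $R(\cdot,X)X=0$ by $t^2$ and passing to the limit gives $R(\cdot,U_j)U_j=0$. Therefore
\begin{equation*}
\sum_{i,j\leq m}K(U_i,U_j)=\sum_{i\leq m}\sum_{j\le n}K(U_i,U_j)=\sum_{i\leq m}\Ric(U_i,U_i)=\lambda m.
\end{equation*}
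Now (\ref{key}) says that $\nabla d\pi=0$, and by (\ref{product}) the tensor $\pi^*g=\Ric/\lambda$ is parallel.
\end{proof}

To finish we use de Rham's theorem \cite{dR}: if the tangent bundle of a complete simply connected Riemannian manifold is the orthogonal sum of two parallel distributions, then the manifold is the Riemannian product of their leaves through a point.

\begin{proof}[Proof of Theorem \ref{main}]
A rigid soliton is locally $N\times\mathbb{R}^k$ with $\nabla f$ tangent to the flat factor. So it is radially flat and $\scal=\lambda\dim N$.

For the converse, lift the soliton to the universal cover, where the two propositions also apply. As $P$ is a parallel projection, the cover splits as $N\times F$ with $TN=\ker P$ and $TF=\im P$, and $\Ric_N=\lambda g_N$. Since $X=PX$ is tangent to $F$, the potential $f$ is a function on $F$, and there $\Hess f=\lambda g_F$. By (\ref{pullback}) the flow $\phi_s$, $s>0$, acts on $F$ as a homothety of ratio $s$. Consequently the curvature of $F$ satisfies
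\begin{equation*}
|R^F|(x)=s^2\,|R^F|(\phi_s(x)).
\end{equation*}
The right side tends to $0$ with $s$, because $\phi_s(x)\to\pi(x)$. So $F$ is flat, complete, and simply connected. That is, $F=\mathbb{R}^k$, and $f=\frac\lambda2|x|^2+\mathrm{const}$ for a suitable choice of origin.

Each element of the deck group $\Gamma$ preserves $P$, and so is the product of an isometry of $N$ and an isometry of $\mathbb{R}^k$. It also preserves $f$, so the second isometry is orthogonal. If the first fixes $y\in N$, then the deck transformation fixes $(y,0)$ and is trivial. Hence $\Gamma$ acts freely on $N$, and $M=N\times_\Gamma\mathbb{R}^k$ is rigid.
\end{proof}

\section{Other Remarks}\label{other}

Nothing in this section is needed for the proof above. We first explain why radial flatness and a totally geodesic critical set do not by themselves make the normal bundle flat.

Take a Euclidean vector bundle over a Riemannian manifold, with any metric connection. Give the total space the Sasaki metric, for which the horizontal spaces are isometric to the tangent spaces of the base and perpendicular to the Euclidean fibers. The zero section is totally geodesic, being the fixed set of the isometry $v\mapsto-v$. The gradient $X$ of $\frac12|v|^2$ generates the dilations $v\mapsto sv$. These satisfy (\ref{pullback}) with $P$ the vertical projection, so $\nabla X=P$. Along a geodesic $s\mapsto sv$, a Jacobi field $J$ obtained from the dilations satisfies $sJ'=PJ$. It is thus parallel when horizontal, and $s$ times a parallel field when vertical. It follows that $R(\cdot,X)X=0$, whatever the curvature of the connection.

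So a proof of Theorem \ref{main} has to use the Ricci tensor again in order to rule out this curvature. Here that happens in (\ref{key}), where the Ricci tensor at $p$ is compared with the Ricci tensor at $\pi(p)$.

Finally, the hypothesis on the scalar curvature can be removed. Hor\'acio, Li, Ou, Wu, and Zhou \cite[Lemma 4.1]{HLOWZ} use Sard's theorem to show that a complete gradient soliton with $\lambda\ne0$ and $D_{\nabla f}\scal=0$ has constant scalar curvature. Combining their lemma with Theorem \ref{main} gives the following.

\begin{corollary}
A gradient soliton with $\lambda\neq0$ is rigid if and only if it is radially flat.
\end{corollary}

\begin{proof}
By Lemma \ref{soliton}, radial flatness gives $D_{\nabla f}\scal=2\Ric(\nabla f,\nabla f)=0$. So the scalar curvature is constant and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} P. Baird and J. Eells, \emph{A conservation law for harmonic maps}, Geometry Symposium (Utrecht, 1980), Lecture Notes in Math. 894, Springer, 1981, 1--25.

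\bibitem{dR} G. de Rham, \emph{Sur la r\'eductibilit\'e d'un espace de Riemann}, Comment. Math. Helv. \textbf{26} (1952), 328--344.

\bibitem{DK} D. DeTurck and N. Koiso, \emph{Uniqueness and non-existence of metrics with prescribed Ricci curvature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 351--359.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{FG} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. \textbf{144} (2016), 369--378.

\bibitem{Ham} R. S. Hamilton, \emph{The Ricci curvature equation}, Seminar on Nonlinear Partial Differential Equations, Math. Sci. Res. Inst. Publ. 2, Springer, 1984, 47--72.

\bibitem{Hor} M. A. R. M. Hor\'acio, \emph{Rigidity of shrinking Ricci solitons with low-dimensional focal sets}, arXiv:2611.02740.

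\bibitem{HLOWZ} M. Hor\'acio, W. Li, J. Ou, G. Wu, and D. Zhou, \emph{Rigidity of K\"ahler--Ricci solitons with constant scalar curvature}, arXiv:2610.11935.

\bibitem{LLOQWZ} F. Li, W. Li, J. Ou, Y. Qu, G. Wu, and D. Zhou, \emph{Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set}, arXiv:2610.37151.

\bibitem{Mun} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem{PW} P. Petersen and W. Wylie, \emph{Rigidity of gradient Ricci solitons}, Pacific J. Math. \textbf{241} (2009), 329--345. Our comments refer to the preprint arXiv:0710.3174.

\bibitem{ST} S. Stepanov and I. Tsyganok, \emph{From harmonic mappings to Ricci solitons}, arXiv:1801.06433.

\end{thebibliography}

\end{document}
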